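\documentclass[12pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\smallskip}
\def\rk{{\rm rk}\,}
\def\Ker{{\rm Ker}}
\def\Img{{\rm Im}}
\def\F{{\mathbb F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{The optimal constant for products of conjugacy classes in simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simple algebraic group over an algebraically closed field of any characteristic. We show that conjugacy classes whose dimensions add up to at least $3\dim G+c\,\rk G$ have product $G$. Here $c$ is an absolute constant, which may be taken to be $0$ in type $A$. The factor $3$ is best possible in each of the four classical series.
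\end{abstract}

\noindent{\bf Key words:} conjugacy class, covering number, Deligne--Simpson problem

\noindent{\bf MSC:} 20G15; 20E45; 15A23; 16G20

\section*{Introduction}

A product of conjugacy classes in a simple group tends to fill the group soon after the sizes of the factors allow it. For a finite simple group $G$, Liebeck and Shalev proved that a class $C$ satisfies $C^s=G$ once $|C|^s\geq|G|^{\kappa}$, where $\kappa$ is an absolute constant (\cite{LSh}). Products of different classes were considered by Rodgers and Saxl, who showed that in $G=SL_n(q)$ the inequality $\prod|C_i|>|G|^{12}$ forces $C_1\cdots C_s=G$ (\cite{RS}). Gill, Pyber and Szab\'o extended this to groups of Lie type of bounded rank, with an exponent depending on the rank (\cite{GPS}), and Mar\'oti and Pyber obtained an absolute exponent for all finite simple groups (\cite{MP}).

In a simple algebraic group over an algebraically closed field the size of a class is measured by its dimension. The problem is then to find the factors $\kappa$ for which
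$$\dim C_1+\cdots+\dim C_s\geq\kappa\dim G\quad\mbox{ implies }\quad C_1\cdots C_s=G.$$
The first results in this setting bound the number of factors in terms of the rank (\cite{Go}, \cite{EGH}), and exact bounds of that kind are known for $SL_n$ (\cite{KN}, \cite{Co}). Dimensions enter in \cite{LSS}, where they are shown to be almost additive for two small classes. Liebeck and Simion proved that $C^s=G$ whenever $s\dim C\geq 120\dim G$ (\cite{LSi}), and Simion studied products of different classes by means of marked Dynkin diagrams (\cite{Si}). To our knowledge the best factor had not been determined for any series of groups. We show here that, as the rank grows, it is equal to $3$.

\medskip

\noindent{\bf Theorem} There is an absolute constant $c$ with the following property. Let $G$ be a simple algebraic group over an algebraically closed field and let $C_1,\ldots,C_s$ be conjugacy classes in $G$ with
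$$\dim C_1+\cdots+\dim C_s\geq 3\dim G+c\,\rk G.$$
Then $C_1\cdots C_s=G$. In type $A$ this holds with $c=0$. On the other hand, every $G$ of classical type has classes of total dimension at least $3\dim G-7\,\rk G$ whose product is not $G$.

\medskip

The threshold is thus $3\dim G+O(\rk G)$. Our value of $c$ is large, so outside type $A$ the theorem is informative only in large rank. We do not decide whether $c=0$ works in every type.

We fix notation and recall the description of classes in classical groups in \S \ref{preliminaries}. In \S \ref{irreducible} we derive from the work of Crawley-Boevey and Shaw on the Deligne--Simpson problem (\cite{CB}, \cite{CBS}) a numerical condition for classes in $GL_m$ to contain an irreducible tuple with product $1$. Their existence theorem is stated over ${\mathbb C}$, and we carry it to positive characteristic by counting points. For transvections this condition asks for a total dimension of about $4\dim G$, and by Scott's inequality (\cite{Sc}) no irreducible tuple exists below that value. In \S \ref{reducible} we go below it with a variant of Katz's middle convolution. The variant may produce reducible tuples, but they always have a unique simple quotient. This settles type $A$.

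The symplectic and orthogonal groups are reduced to $GL_m$ in \S \ref{siegel}, through the stabilizer of a maximal isotropic subspace. Two obstructions arise. One lies in the unipotent radical, and it vanishes because of the unique simple quotient. The other is a determinant, and we remove it by replacing two of the classes with a suitable class in their product. This step may lower the total dimension well below $3\dim G$. In \S \ref{main} we check that the hypothesis of \S \ref{reducible} survives it, and we give the examples for the lower bound.

\section{Preliminaries}\label{preliminaries}

Throughout, $k$ is an algebraically closed field and $G$ is a simple algebraic group over $k$. A product of conjugacy classes does not depend on the order of the factors. Every class in $G$ is the image of a class of the same dimension in the simply connected cover, so for the upper bounds we may assume that $G$ is simply connected. The following standard fact takes care of groups of bounded rank.

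\begin{lemma}\label{crude}A product of $2\dim G$ non-central conjugacy classes is equal to $G$.
\end{lemma}
\pf Let $X$ be the closure of a product of classes and let $C$ be a non-central class. Both $X$ and $\overline{XC}$ are irreducible. If they have the same dimension then $Xg=\overline{XC}$ for all $g\in C$. The closed normal subgroup $\{h~|~Xh=X\}$ then contains $CC^{-1}$, so it is $G$, and $X=G$. Hence a product of $\dim G$ non-central classes is dense. Finally, the product of two dense constructible subsets of $G$ is $G$.\qed

Let $a\in GL_m(k)$. For $\xi\in k$ and $j\geq1$ let $l_j(\xi)$ be the number of Jordan blocks of $a$ with eigenvalue $\xi$ and size at least $j$. We call the nonzero numbers $l_j(\xi)$ the {\em columns} of $a$. Their sum is $m$, and the sum of their squares is the dimension of the centralizer of $a$. No $l_j(\xi)$ increases when we pass to an invariant subspace or to a quotient.

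We write $\mu(a)\geq\nu(a)$ for the two largest columns, with $\nu(a)=0$ if $a$ is scalar. An eigenvalue $\xi$ with $l_1(\xi)=\mu(a)$ is called {\em leading}. We put
$$r(a)=m-\mu(a),\qquad w(a)=m^2-\mu(a)^2-\nu(a)^2,$$
and we use the same symbols for the class $C$ of $a$. It is immediate that
\begin{equation}\label{basic}
w=2mr-r^2-\nu^2,\qquad \nu\leq r,\qquad r+\nu\leq m,\qquad mr\leq\dim C\leq w\leq m^2.
\end{equation}

Let $a^\flat$ be the map induced by $a$ on $\Img(a-1)\cong k^m/\Ker(a-1)$. Its Jordan form is obtained from that of $a$ by deleting the column $l_1(1)$. Thus $m$ and the class of $a^\flat$ determine the class of $a$. Conversely, if $g\in GL_d(k)$ and $m-d\geq\dim\Ker(g-1)$, there is $a\in GL_m(k)$ with $a^\flat$ conjugate to $g$.

\smallskip

Let now $G$ be simply connected of type $B_m$, $C_m$ or $D_m$. In characteristic $2$ there is a bijective isogeny from type $B_m$ to type $C_m$, so in that characteristic we leave out type $B_m$. Then $G$ maps onto $Sp(V)$ or $SO(V)$, where $n=\dim V\in\{2m,2m+1\}$ and the bilinear form on $V$ is non-degenerate. In the orthogonal case {\em isotropic} will mean totally singular. For $g\in G$ the numbers $\mu(g)$, $\nu(g)$, $r(g)$ and $w(g)$ refer to the action on $V$. We shall use the following facts, which hold in all characteristics (\cite{He}, \cite[Chapters 3--6]{LSe}).

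\begin{enumerate}
\item[(I)] The space $V$ is an orthogonal sum of non-degenerate $g$-stable subspaces of two kinds. A {\em double block} is the sum of two isotropic Jordan blocks of the same size with inverse eigenvalues. A {\em single block} is one Jordan block with eigenvalue $\pm1$. Single blocks have odd size in the orthogonal case in characteristic different from $2$, and even size otherwise. Two single blocks with the same size and eigenvalue are $g$-equivariantly isometric. In the orthogonal case the number of single blocks with eigenvalue $\xi$ is even, except when $\xi=1$ and $n$ is odd.
\item[(II)] The centralizer in $Sp(V)$ or $O(V)$ of a unipotent element with Jordan blocks of sizes $n_1\geq n_2\geq\cdots$ has dimension $\sum_i(in_i-\chi_i)$, for certain integers $0\leq\chi_i\leq n_i$. If $n_i=1$ then $\chi_i=0$ in the symplectic case and $\chi_i=1$ in the orthogonal case.
\end{enumerate}

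If $r(g)<n/2$, the leading eigenvalue of $g$ is $\pm1$ and it has at least $n-2r(g)$ Jordan blocks of size $1$. By (I), $g$ then acts as $\pm1$ on a non-degenerate subspace of codimension at most $2r(g)$.

\begin{lemma}\label{dimension}Every class $C$ in $G$ satisfies $2\dim C\leq w(C)+4r(C)$.
\end{lemma}
\pf Let $\varepsilon=\pm1$ be defined by $2\dim G=n^2+\varepsilon n$. Let $g\in C$, let $\sigma$ be the sum of the squares of its columns, and let $b$ be the number of its Jordan blocks of size $1$ with eigenvalue $\pm1$. Twice the dimension in (II) is
$$\sum_i(2i-1)n_i+\sum_i(n_i-2\chi_i).$$
The first sum is the sum of the squares of the columns. A term of the second sum equals $\varepsilon$ if $n_i=1$, and it is always at least $-n_i$. We apply this to the generalized eigenspaces for $\pm1$. A pair of eigenvalues $\xi\neq\xi^{-1}$ contributes a centralizer in a general linear group, whose dimension is half the sum of the squares of the columns of $\xi$ and $\xi^{-1}$. So twice the dimension of the centralizer of $g$ is at least $\sigma+\varepsilon b-(n-b)$, and $2\dim C\leq n^2-\sigma+2(n-b)$. We have $n^2-\sigma\leq w(g)$ and $n-b\leq2r(g)$.\qed

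\begin{lemma}\label{sum}If $C_1,\ldots,C_s$ are classes in $G$ with $\sum r(C_i)\leq n/4$, then $C_1\cdots C_s$ contains an element $g$ with $r(g)=\sum r(C_i)$.
\end{lemma}
\pf Each $g_i\in C_i$ acts as $\pm1$ on $V_i^\perp$, where $V_i$ is non-degenerate of dimension at most $2r(C_i)$. By Witt's theorem we can move the $V_i$ by isometries to mutually orthogonal subspaces. In the orthogonal case the isometries may be chosen in $SO(V)$, because a reflection in a vector of $V_i^\perp$ commutes with $g_i$. The product of the corresponding conjugates of the $g_i$ is as required.\qed

\section{Irreducible solutions in $GL_m$}\label{irreducible}

Let $C_1,\ldots,C_s$ be classes in $GL_m(k)$, with invariants $\mu_i$, $\nu_i$, $r_i$. A {\em solution} for this family is a tuple of matrices $A_i\in C_i$ with $A_1\cdots A_s=1$. It is {\em irreducible} if the $A_i$ have no common invariant subspace other than $0$ and $k^m$. The family is {\em admissible} if $\prod\det C_i=1$.

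To a family of non-scalar classes one attaches a star-shaped graph $\Gamma$ and a positive integer vector $\alpha$ indexed by its vertices. The central vertex carries $m$. If $l_1\geq\cdots\geq l_t$ are all the columns of $C_i$, the $i$-th leg has $t-1$ vertices, which carry $m-l_1,\ m-l_1-l_2,\ \ldots,\ l_t$ as we move outwards. Let $(\ ,\ )$ be the Cartan form of $\Gamma$, let $\epsilon_v$ be the simple root at the vertex $v$, and put $p(\beta)=1-\frac12(\beta,\beta)$. Let $\Sigma$ be the set of positive roots $\beta$ such that $p(\beta)>\sum p(\beta_j)$ whenever $\beta$ is a sum of two or more positive roots $\beta_j$. We need three known results.

\begin{enumerate}
\item[(A)] If $k={\mathbb C}$, an admissible family with $\alpha\in\Sigma$ has an irreducible solution (\cite[Theorem 1.1]{CBS}).
\item[(B)] For any $k$, a family with $\alpha\in\Sigma$ which has a solution has an irreducible one (\cite[Theorem 1.11 and \S 8]{CBS}).
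\item[(C)] Suppose that $(\alpha,\epsilon_v)\leq0$ for all $v$ and that $\alpha\notin\Sigma$. Then one of the following holds (\cite[Theorem 8.1]{CB} with $\lambda=0$): (i) $\Gamma$ is an extended Dynkin diagram and $\alpha$ is a multiple of its minimal imaginary root; (ii) two adjacent vertices both carry $1$; (iii) the removal of one edge leaves a component which is as in (i), and this edge joins an extending vertex of that component to a vertex carrying $1$.
\end{enumerate}

The proof of (A) uses the Riemann--Hilbert correspondence. We pass to positive characteristic by a count of the kind made in \cite{HLRV} and \cite{Sco} for semisimple classes.

\begin{lemma}\label{count}Fix a finite cyclic group $\Lambda$ and $s$ Jordan forms of size $m$ with eigenvalues in $\Lambda$. There is a rational function $f$ such that, for every prime power $q$ and every embedding of $\Lambda$ in $\F_q^*$, the resulting classes of $GL_m(q)$ have exactly $f(q)$ solutions.
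\end{lemma}
\pf By the formula of Frobenius the number of solutions is
$$\frac{\prod_i|C_i|}{|GL_m(q)|}\sum_\chi\chi(1)^{2-s}\prod_i\chi(C_i).$$
We use Green's description of the irreducible characters (\cite{Gr}, \cite[Chapter IV]{Ma}). They fall into finitely many types. A type is a list of pairs $(d_j,\lambda_j)$, with $d_j$ a positive integer and $\lambda_j$ a non-empty partition, such that $\sum d_j|\lambda_j|=m$. The characters of a given type are parametrized by the tuples $\theta=(\theta_j)$ of characters of the groups $\F_{q^{d_j}}^*$ which are in general position. This means that the characters $\theta_j^{q^a}$, for $0\leq a<d_j$, are pairwise distinct after composition with the norm maps from a common extension. Each character is obtained a number of times that depends only on the type, and its degree is a polynomial in $q$ that depends only on the type. Its value on a matrix with eigenvalues in $\F_q$ is a linear combination of products $\prod_j\theta_j(x_j)$, where the $x_j$ are monomials in the eigenvalues and the coefficients are polynomials in $q$. The monomials and the polynomials depend only on the type and on the Jordan form.

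It is therefore enough to show that, for fixed $x_j\in\Lambda$, the sum of $\prod_j\theta_j(x_j)$ over all $\theta$ in general position is a fixed polynomial in $q$. By inclusion and exclusion we may sum instead over all $\theta$ satisfying a prescribed set of coincidences. The coincidences determine a partition of the indices into subsets $J$, a common divisor $e_J$ of the $d_j$ with $j\in J$, and integers $a_j$, all independent of $q$. The tuples in question are given by $\theta_j=(\psi_J\circ{\rm Norm})^{q^{a_j}}$ for $j\in J$, where $\psi_J$ is an arbitrary character of $\F_{q^{e_J}}^*$. Since $x_j\in\F_q$, we have $\theta_j(x_j)=\psi_J(x_j^{d_j/e_J})$. So the sum is $\prod_J(q^{e_J}-1)$ if $\prod_{j\in J}x_j^{d_j/e_J}=1$ in $\Lambda$ for every $J$, and it is $0$ otherwise.\qed

\begin{proposition}\label{flat}Let $C_1,\ldots,C_s$ be an admissible family in $GL_m(k)$ with $\sum r_i\geq2m$. If equality holds, assume that $\mu_i=\nu_i$ for at most one $i$. Then the family has an irreducible solution.
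\end{proposition}
\pf A scalar class can be absorbed into another class, so we assume that there is none. We have $(\alpha,\epsilon_v)=2m-\sum r_i\leq0$ at the central vertex, and $(\alpha,\epsilon_v)=l_{j+1}-l_j\leq0$ at the $j$-th vertex of a leg. Case (ii) of (C) cannot occur, because $\alpha$ strictly decreases as we move outwards. In cases (i) and (iii) the extended Dynkin diagram is $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. Then $(\alpha,\epsilon_v)$ vanishes at the central vertex and at three or more of its neighbours. This says that $\sum r_i=2m$ and that $\mu_i=\nu_i$ for at least three indices, which we excluded. Hence $\alpha\in\Sigma$.

For fixed $m$ and $s$ the proposition is a first order statement about $k$, so it is enough to treat ${\mathbb C}$ and the algebraic closures of finite fields. The first case is (A). In the second case the eigenvalues generate a finite cyclic group $\Lambda$. We embed $\Lambda$ in ${\mathbb C}^*$ and obtain from (A) a complex solution $(h_iJ_ih_i^{-1})$, where the $J_i$ are the given Jordan matrices. Let us reduce it modulo a maximal ideal of the ring generated by $\Lambda$, $|\Lambda|^{-1}$ and the entries of the $h_i^{\pm1}$. We get a solution over a finite field in which $\Lambda$ embeds, so the function $f$ of Lemma \ref{count} is not zero. Thus there are solutions over all sufficiently large finite subfields of $k$ containing $\Lambda$, and (B) applies.\qed

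\section{Solutions with a unique simple quotient}\label{reducible}

\begin{definition}\label{good}Let $C_1,\ldots,C_s$ be classes in $GL_m(k)$. The {\em excess} of the family is $e=\sum r_i-m$. The family is {\em balanced} if $r_i\leq e$ for every $i$, and $r_i+\nu_i<e$ for all $i$ with at most one exception.
\end{definition}

The first requirement is Simpson's rank condition $\sum_{j\neq i}r_j\geq m$ (\cite{Sim}). By \eqref{basic}, every family with $e>m$ is balanced.

The construction below is a form of Katz's middle convolution (\cite{Ka}, \cite{DR}), whose use in the Deligne--Simpson problem is described in \cite{Ko}. As in \cite{Bo}, we express it through an identity that goes back to Killing and Coxeter. Let $E=\bigoplus_i E_i$, with a totally ordered set of indices, and let $u=(u_i)\colon E\to M$ and $v=(v_i)\colon M\to E$ be linear maps. Let $N$ be the strictly upper triangular part of the block matrix $(v_iu_j)$. Expanding the product, taken in increasing order, we find
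\begin{equation}\label{killing}
\prod_i(1+u_iv_i)=1+u(1-N)^{-1}v.
\end{equation}

\begin{proposition}\label{balanced}An admissible balanced family in $GL_m(k)$ has a solution with the following property: there is an invariant subspace $M_0\subset k^m$ of codimension at least $2$ which contains every proper invariant subspace, and on which each matrix of the solution acts as a scalar.
\end{proposition}
\pf If $e\geq m$, Proposition \ref{flat} applies and we take $M_0=0$. Let $e<m$. The substitution $(A,A')\mapsto(AA'A^{-1},A)$ exchanges two adjacent classes in a solution without changing the group it generates. So we may assume that $r_i+\nu_i<e$ for $i\geq2$. After multiplying the classes by scalars with product $1$, we may also assume that $1$ is a leading eigenvalue of $C_i$ for $i\geq2$. From now on the indices $i,j$ run from $2$ to $s$. We put
$$R=\sum_ir_i=e+\mu_1,\qquad d=R-m=e-r_1,\qquad\mbox{ so that }0\leq d<\mu_1.$$
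Some $r_i$ is nonzero, hence $e>r_i+\nu_i\geq2$.

We first set up an auxiliary problem of size $e$. Let $D\in C_1^{-1}$ and let $\kappa$ be the number of its Jordan blocks with eigenvalue $1$. We lengthen $\min(d,\kappa)$ of these blocks by one, and add $d-\min(d,\kappa)$ new blocks of size $1$ with eigenvalue $1$. The resulting $\hat D\in GL_R(k)$ fixes pointwise a subspace of dimension $d$ modulo which it induces $D$. Moreover $\mu(\hat D)=\mu_1$, since its fixed space has dimension $\max(d,\kappa)\leq\mu_1$. Let $\lambda$ be a leading eigenvalue of $\hat D$ and put $D'=(\lambda^{-1}\hat D)^\flat$. Then $D'$ has size $e$ and $\mu(D')\leq\mu_1$.

Let $g_i=a_i^\flat$ for some $a_i\in C_i$. It has size $r_i$ and its largest column is $\nu_i<e-r_i$. So there is a class $C_i'$ in $GL_e(k)$ whose elements $B$ have $B^\flat$ conjugate to $\lambda^{-1}g_i$. It satisfies $r(C_i')=r_i$ and $\mu(C'_i)>\nu(C'_i)$. Besides,
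$$\prod_i\det C_i'=\lambda^{-R}\det D=\det D',\qquad r(D')+\sum_ir(C_i')\geq e-\mu_1+R=2e.$$
By Proposition \ref{flat} there are $B_i\in C_i'$, acting irreducibly on $M'=k^e$, whose product is conjugate to $D'$.

Next we construct the solution. Let $E_i=\Img(B_i-1)$ and $E=\bigoplus E_i$. Write $B_i=1+u_i'v_i'$, with $u_i'\colon E_i\to M'$ injective and $v_i'\colon M'\to E_i$ surjective. By irreducibility $u'$ is surjective and $v'$ is injective. Let $X'=v'u'$ and let $N$ be its strictly upper triangular part. The fixed space of $Y'=1+(1-N)^{-1}X'$ is $\Ker(u')$, so by \eqref{killing} the map $(Y')^\flat$ is conjugate to $D'$. Hence $Y'$ is conjugate to $\lambda^{-1}\hat D$. We define
$$X=\lambda X'+(\lambda-1)(1-N).$$
Its blocks are
\begin{equation}\label{blocks}
X_{ij}=X'_{ij}\ \ (i<j),\qquad X_{ij}=\lambda X'_{ij}\ \ (i>j),\qquad 1+X_{ii}=\lambda(1+X'_{ii}).
\end{equation}
In particular $1+X_{ii}$ is conjugate to $g_i$. The map $Y=1+(1-N)^{-1}X=\lambda Y'$ is conjugate to $\hat D$. So there is a subspace $K\subset\Ker(X)$ of dimension $d$ such that $Y$ induces a conjugate of $D$ on the $m$-dimensional space $M=E/K$. Let $u\colon E\to M$ be the projection, let $v\colon M\to E$ be induced by $X$, and put $A_i=1+u_iv_i$. Then $vu=X$, and by \eqref{killing} the product of the $A_i$ is the map induced by $Y$. We let $A_1\in C_1$ be its inverse.

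We claim that $u_i$ is injective. If $0\neq x\in E_i\cap K$, then \eqref{blocks} gives $X'_{ji}x=0$ for $j\neq i$ and $(1+X'_{ii})x=\lambda^{-1}x$. So $u_i'x$ is a common eigenvector of the $B_j$, against irreducibility. In the same way, if a linear form $\varphi\neq0$ on $E_i$ vanished on $\Img(v_i)$, then $\varphi v_i'$ would be a common eigenvector of the transposes of the $B_j$. So $v_i$ is surjective. It follows that $A_i^\flat$ is conjugate to $1+X_{ii}$, hence $A_i\in C_i$.

Finally, put $M_0=\Ker(v)$. All the matrices of the solution act trivially on $M_0$, and its codimension is the rank of $\hat D-1$, which is at least $R-\mu_1=e\geq2$. Let $F\subset M$ be an invariant subspace and put $F_i=v_i(F)$. Then $u_iF_i\subset F$, so $X_{ij}F_j\subset F_i$, and by \eqref{blocks} also $X'_{ij}F_j\subset F_i$. The subspace $F'=\sum u_i'F_i$ thus satisfies $v_i'(F')\subset F_i$, and it is invariant under the $B_i$. If $F'=M'$ then $F_i=E_i$ for all $i$, so $F=M$. Otherwise $F'=0$, all the $F_i$ vanish, and $F\subset M_0$.\qed

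\subsection{The case of $SL_m$}

In type $A$ the proposition applies directly. The argument is also a model for the estimates in \S \ref{main}.

\begin{theorem}\label{typeA}Let $G$ be of type $A$ and let $C_1,\ldots,C_s$ be classes with $\sum\dim C_i\geq3\dim G$. Then $C_1\cdots C_s=G$.
\end{theorem}
\pf We may take $G=SL_m(k)$, whose classes are classes of $GL_m(k)$. The hypothesis persists if we adjoin the class of $g^{-1}$ for any $g\in G$, so it is enough to show that the product contains $1$. By Proposition \ref{balanced} we only need to check that the family is balanced. From \eqref{basic} we get
$$\sum_i(r_i^2+\nu_i^2)\leq2m(e+m)-3(m^2-1)=2me-m^2+3\leq e^2+3.$$
Since $\dim C_i<\dim G$, at least four classes are non-central, and each of them contributes at least $2$ to the left-hand side. In particular $e>0$. If $r_i>e$ for some $i$, the left-hand side exceeds $e^2+6$. If $r_i+\nu_i\geq e$ for two indices, each of them contributes at least $e^2/2$, and the left-hand side is at least $e^2+4$. Both cases are impossible.\qed

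\section{Classes in the stabilizer of a maximal isotropic subspace}\label{siegel}

In this section $G$ is simply connected of type $B_m$, $C_m$ or $D_m$, with $m\geq8$ and with the conventions of \S \ref{preliminaries}. We fix an isotropic subspace $W\subset V$ of dimension $m$. Let $P$ be its stabilizer, $U$ the unipotent radical of $P$, and $\pi\colon P\to GL(W)$ the restriction map. Let $\omega$ be the fundamental weight generating the character group of $P$, with the sign for which $\det\pi=\omega$ in type $C$ and $\det\pi=\omega^2$ in types $B$ and $D$. Then $\Ker(\omega)=L'U$, where $L'$ is the derived group of a Levi factor, and $\pi$ maps $L'$ isomorphically onto $SL(W)$. Conjugating $p\in P$ by $L'$ we can replace $\pi(p)$ by any of its conjugates in $GL(W)$, without changing $\omega(p)$.

\begin{lemma}\label{half}Every $g\in G$ is conjugate to some $p\in P$ such that $a=\pi(p)$ satisfies
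$$2\mu(a)\leq\mu(g)+3,\qquad2\nu(a)\leq\nu(g)+3,\qquad r(a)\leq r(g).$$
\end{lemma}
\pf We decompose $V$ as in (I) and build a $g$-stable isotropic subspace $W_1$ piece by piece. For each pair of eigenvalues $\xi\neq\xi^{-1}$ we list the double blocks by decreasing size, and take alternately the half with eigenvalue $\xi$ and the half with eigenvalue $\xi^{-1}$. From each double block with eigenvalue $\pm1$ we take one half.

For $\xi=\pm1$ we list the single blocks by decreasing size and group them in consecutive pairs. Let $J,J'$ be such a pair, of sizes $h\geq h'$, and let $x=\xi g-1$. Inside $J$, the subspace $I=x^{(h+h')/2}J$ has orthogonal complement $I^\perp=x^{(h-h')/2}J\supset I$. If $Q$ is a quadratic form preserved by $g$ then $Q(xy)=-(xy,y)$, and $I\subset xI^\perp$, so $I$ is isotropic in every characteristic. The quotient $I^\perp/I$ is a single block of size $h'$, so there is a $g$-equivariant surjection $\phi\colon I^\perp\to J'$ preserving the forms. We take the graph of $\sqrt{-1}\,\phi$. It is an isotropic Jordan block of size $(h+h')/2\leq h$. If one block of size $h$ is left unpaired, we take its invariant subspace of dimension $\lfloor h/2\rfloor$. By (I) this happens only in type $C$, or in type $B$ for $\xi=1$, and the subspace is then isotropic.

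The sum $W_1$ of these pieces has dimension $m$. By construction, each column $l_j(\xi)$ of $g$ on $W_1$ is at most half the corresponding column on $V$, rounded up. In types $B$ and $C$ the subspace $W_1$ is conjugate to $W$. In type $D$, if it is not, we choose a $g$-stable hyperplane in $W_1$ and replace $W_1$ by the other maximal isotropic subspace containing it. The latter is $g$-stable and conjugate to $W$, and each column grows by at most $1$. This gives the first two inequalities. The third one holds for the restriction of $g$ to any invariant subspace.\qed

\begin{lemma}\label{lift}Let $p_1,\ldots,p_s\in P$ satisfy $\prod\omega(p_i)=1$. Assume that the classes of the $\pi(p_i)$ form a balanced family, and that some $\pi(p_i)$ has two distinct eigenvalues whose inverses are not eigenvalues of it. Then the product of the classes of the $p_i$ in $G$ contains $1$.
\end{lemma}
\pf The family is admissible. After conjugating the $p_i$ we may assume that the $\pi(p_i)$ form a solution as in Proposition \ref{balanced}. Then $p_1\cdots p_s$ lies in $\Ker(\omega)\cap\Ker(\pi)=U$.

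As a module for the group $H$ generated by the $p_i$, the space $W$ has a unique simple quotient $S=W/M_0$. It has dimension at least $2$, and the other composition factors have dimension $1$. So $W$ has no nonzero $H$-invariant linear form. A nonzero invariant bilinear form would give a nonzero homomorphism $W\to W^*$. Then $S$ would be a composition factor of $W^*$, and $S\cong S^*$. But $p_i$ acts as a scalar on $M_0$, so one of the two given eigenvalues occurs on $S$, while its inverse does not. Hence $W\otimes W$ has no nonzero invariant linear form either.

The group $U$ has a $P$-stable series of length at most two whose factors are $GL(W)$-modules. They are $\Lambda^2W$ in type $D$; $W$ and $\Lambda^2W$ in type $B$; and $S^2W$ in type $C$, except in characteristic $2$, where they are the Frobenius twist of $W$ and $\Lambda^2W$. By the above, none of them has a nonzero $H$-invariant linear form.

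Let $Z$ be the top factor, and let us work modulo the next term of the series. Conjugating each $p_i$ by $z_i\in Z$ changes $p_1\cdots p_s\in Z$ by
$$\sum_ip_1\cdots p_{i-1}(1-p_i)z_i.$$
A linear form vanishing on all these elements is invariant under $p_1$, then under $p_2$, and so on, so it is zero. We can therefore make $p_1\cdots p_s$ trivial in $Z$. If there is a second factor we repeat the argument with it.\qed

It remains to arrange the hypotheses on $\omega$ and on the eigenvalues. We prepare for this with a normal form.

\begin{lemma}\label{planes}Let $a\in GL_m(k)$ and let $0\leq j\leq\min(r(a),m/2)$. Then $a$ is conjugate to a block upper triangular matrix whose diagonal blocks are $j$ non-scalar matrices of size $2$, followed by a matrix $a_0$ with
$$\mu(a_0)\leq\max\Big(\mu(a)-j,\ \frac{m-2j+2}{3}\Big),\qquad r(a_0)\leq r(a)-j.$$
\end{lemma}
\pf We first show that a non-scalar matrix $b$, of any size $d$, has an invariant plane on which it is not scalar, and such that the largest column of the quotient is at most $\max(\mu(b)-1,d/3)$. If $\mu(b)\leq d/3$, any invariant plane on which $b$ is not scalar will do. Otherwise at most two columns are equal to $\mu(b)$. Let $\xi$ be a leading eigenvalue and put $x=b-\xi$.

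If $l_2(\xi)=\mu(b)$ there is a Jordan block of size exactly $2$ with eigenvalue $\xi$, and we take it. If $l_2(\xi)<\mu(b)$ there is a block of size $1$ with eigenvalue $\xi$, spanned by a vector $y$. When $\xi$ is the only eigenvalue, we choose $z\in\Ker(x^2)$ outside the two proper subspaces $\Ker(x)$ and $\Ker(x^2)\cap\Img(x)$, and take the plane spanned by $z$ and $xz$. Otherwise let $\xi'\neq\xi$ be an eigenvalue with $l_1(\xi')$ as large as possible. We take the plane spanned by $y$ and an eigenvector $y'$ for $\xi'$. If $l_1(\xi')=\mu(b)$ then $\xi'$ has a block of size $1$, and we let $y'$ span it. In every case each leading eigenvalue loses one Jordan block in the quotient.

Now we argue by induction on $j$. After $t<j$ steps the last block has size $m-2t\geq2$. It is not scalar, because $\mu(a)-t$ and $(m-2t+2)/3$ are both less than $m-2t$. Applying the above to it, we get the bound on $\mu$ for $t+1$. The bound on $r(a_0)$ holds because the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.\qed

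\begin{lemma}\label{merge}Let $p,p'\in P$, put $\rho=r(\pi(p))$ and $\rho'=r(\pi(p'))$, and assume $\rho\geq\rho'\geq4$. For every $\zeta\in k^*$, the product of the classes of $p$ and $p'$ in $G$ contains an element $p''\in P$ such that $\omega(p'')=\zeta$ and such that $b=\pi(p'')$ has the following properties:
\begin{enumerate}
\item $\mu(b)\leq\max\big(m-\rho-\rho',\,(m-2\rho')/3,\,0\big)+2$ and $\nu(b)\leq\rho-\rho'+2$;
\item $b$ has two distinct eigenvalues whose inverses are not eigenvalues of $b$.
\end{enumerate}
\end{lemma}
\pf Let $j=\min(\rho',\lfloor m/2\rfloor)\geq4$. We put $\pi(p)$ and $\pi(p')$ in the form of Lemma \ref{planes}, with last blocks $a_0$ and $a_0'$, and we set $z=a_0a_0'$. If $j<\rho'$ then $z$ has size at most $1$. If $j=\rho'$ then $a_0'$ is scalar, so
$$\mu(z)\leq\max\big(m-\rho-\rho',\,(m-2\rho'+2)/3\big),\qquad\nu(z)\leq r(z)\leq\rho-\rho'.$$

Any two non-scalar matrices of size $2$ are conjugate to elements of the big Bruhat cell of the form
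$$\begin{pmatrix}0&-d/t\\ t&\tau\end{pmatrix}\quad\mbox{ and }\quad\begin{pmatrix}\tau'&1\\ -d'&0\end{pmatrix},$$
where $t\in k^*$ is arbitrary. The product of these has eigenvalues $t$ and $dd'/t$. This is the simplest instance of the method of prescribed eigenvalues in \cite{So}. So, for any $t_1,\ldots,t_j\in k^*$, we can conjugate $p$ and $p'$ by $L'$ in such a way that $g=pp'$ is block triangular on $W$, with last block $z$ and with eigenvalues $t_l$ and $\delta_l/t_l$ in the $l$-th block. The $\delta_l$ and $\omega(g)$ do not depend on the $t_l$.

Let $\eta=2$ in type $C$ and $\eta=1$ otherwise, and fix $\gamma$ with $\gamma^\eta=\omega(g)\zeta^{-1}$. On the irreducible variety $t_1t_2t_3t_4=\gamma$ the functions $t_l$, and $t_lt_h^{\pm1}$ for $l\neq h$, are non-constant. We may therefore choose a point of it at which $t_l^2\notin\{1,\delta_l\}$ for all $l$, and at which the sets $\{t_l^{\pm1},(\delta_l/t_l)^{\pm1}\}$ are pairwise disjoint and contain no eigenvalue of $z$.

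Now $t_1,\ldots,t_4$ are simple eigenvalues of $g$ on $W$. Let $I\subset W$ be the sum of the other generalized eigenspaces. The eigenvalues of $g$ on $I^\perp/I$ are distinct: they are $t_1^{\pm1},\ldots,t_4^{\pm1}$, together with $1$ in type $B$. Let $W'/I$ be the sum of the eigenlines for $t_1^{-1},\ldots,t_4^{-1}$. Then $W'$ is a $g$-stable maximal isotropic subspace. It is conjugate to $W$ also in type $D$, since $W\cap W'=I$ has even codimension in $W$. We take $h\in G$ with $hW'=W$ and put $p''=hgh^{-1}$.

The group $P\cap h^{-1}Ph$ is connected and contains a maximal torus of $G$. On such a torus $\omega$ is $\eta/2$ times the sum of the weights of $W$, and the weights of $W'$ are obtained by changing the signs of those of $W/I$. Hence
$$\omega(p'')=\omega(g)(t_1t_2t_3t_4)^{-\eta}=\zeta.$$
The matrix $b$ is conjugate to the restriction of $g$ to $W'$. Its columns are those of $z$, together with the columns of some eigenvalues of multiplicity at most $2$. This proves 1. Finally $t_1^{-1}$ and $t_2^{-1}$ are eigenvalues of $b$, while $t_1$ and $t_2$ are not.\qed

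\section{The dimension threshold}\label{main}

We first prove a covering statement in terms of the numbers $w(C)$.

\begin{proposition}\label{weights}Let $G$ be as in \S \ref{siegel}, with $n\geq10^4$. If a family of classes of $G$ satisfies $\sum w(C)\geq3n^2+10^4n$, then its product is $G$.
\end{proposition}
\pf We pass to a minimal subfamily satisfying the hypothesis and adjoin one arbitrary class. It is enough to show that the product of the new family contains $1$. By \eqref{basic} this family has $\sum w(C)\leq6n^2$, hence $\sum r(C)\leq6n$.

We collect the classes with $r(C)<n/50$ into packets. This can be done so that the sum of the $r(C)$ is less than $n/25$ in each packet, and at least $n/50$ in all packets but one. We replace each packet by an element given by Lemma \ref{sum}, and each of the remaining classes by one of its elements. We obtain $g_1,\ldots,g_s$ with $s\leq301$. We call an index $i$ {\em small} if $g_i$ comes from a packet, and {\em large} otherwise. Let $p_i\in P$ be a conjugate of $g_i$ as in Lemma \ref{half}, and let $\mu_i,\nu_i,r_i$ be the invariants of $\pi(p_i)\in GL_m(k)$.

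For large $i$ we have
$$4(m^2-\mu_i^2-\nu_i^2)\geq(n-1)^2-(\mu(g_i)+3)^2-(\nu(g_i)+3)^2\geq w(g_i)-9n.$$
For small $i$ we have $r_i<n/25\leq m/10$ and $2r_i\geq r(g_i)-4$, so that
$$8mr_i\geq4nr_i-4r_i\geq2n\,r(g_i)-9n,$$
and $2n\,r(g_i)$ is at least the sum of the $w(C)$ over the packet. Adding up and dividing by $4$ we obtain
\begin{equation}\label{levi}
2m\sum_ir_i-\sum_{i\ {\rm large}}(r_i^2+\nu_i^2)\geq3m^2+3000m.
\end{equation}
In terms of the excess $e=\sum r_i-m$ this gives
\begin{equation}\label{squares}
\sum_{i\ {\rm large}}(r_i^2+\nu_i^2)\leq2me-m^2-3000m\leq e^2-3000m.
\end{equation}
In particular $e\geq m/2+1500$.

Let us order the indices so that $r_1\geq r_2\geq\cdots$. Each index contributes at most $m^2$ to the left-hand side of \eqref{levi}. Hence $\sum_{i\geq4}r_i\geq1500$, so $s\geq4$ and $r_4\geq4$. We apply Lemma \ref{merge} to $p_3$ and $p_4$, with $\zeta=\prod_{i\neq3,4}\omega(p_i)^{-1}$. By Lemma \ref{lift} it only remains to show that the classes of $b$ and of the $\pi(p_i)$, for $i\neq3,4$, form a balanced family.

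Let $R=\sum_{i\neq3,4}r_i$, so that $e=R+r_3+r_4-m$. The excess of the new family is $e'=R-\mu(b)$. Since $R\geq2r_3\geq r_3+r_4$, we have
$$R-(m-r_3-r_4)=e,\qquad R-\frac{m-2r_4}{3}\geq\frac{2e+m}{3},\qquad R\geq\frac{e+m}{2}.$$
So Lemma \ref{merge} gives $e'\geq\min(e,(e+m)/2)-2$. If $e>m+4$ then $e'>m$ and the new family is balanced. Let us assume that $e\leq m+4$, and put $f=e-4$. Then $e'\geq f\geq m/2$, and \eqref{squares} yields
\begin{equation}\label{effe}
\sum_{i\ {\rm large}}(r_i^2+\nu_i^2)<f^2,\qquad\qquad\nu_i\leq r_i\leq f/5\ \mbox{ for small }i.
\end{equation}

We check the first condition of Definition \ref{good}. By \eqref{effe} we have $r_i<f\leq e'$ for every $i$. Since
\begin{equation}\label{gap}
e'-r(b)=R-m=e-r_3-r_4,
\end{equation}
it is enough to show that $r_3+r_4<f$. Suppose that this fails. Then $r_3\geq f/2$, so the indices $1,2,3$ are large. If $4$ is large, the sum in \eqref{effe} is at least $3r_3^2+r_4^2\geq(r_3+r_4)^2\geq f^2$. If $4$ is small, then $r_3\geq4f/5$ and the sum is at least $3r_3^2>f^2$. Both cases are impossible.

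We check the second condition. If $r_i+\nu_i\geq e'$, then $i$ is large and it contributes at least $f^2/2$ to the sum in \eqref{effe}. So there is at most one such index. Suppose that $i\neq3,4$ is such an index and that also $r(b)+\nu(b)\geq e'$. By \eqref{gap} and Lemma \ref{merge} we get $r_3-r_4+2\geq e-r_3-r_4$, so $r_3\geq f/2$. Then the index $3$, and an index in $\{1,2\}$ different from $i$, are large and contribute at least $f^2/4$ each. Together with the contribution of $i$ this contradicts \eqref{effe}. The new family is therefore balanced.\qed

The bound announced in the Introduction now follows.

\begin{theorem}\label{upper}There is an absolute constant $c$ such that, in every simple algebraic group $G$, any classes with $\sum\dim C_i\geq3\dim G+c\,\rk G$ have product $G$.
\end{theorem}
\pf Type $A$ is Theorem \ref{typeA}. Let $G$ be of type $B_m$, $C_m$ or $D_m$, with $m\geq5000$. By Lemma \ref{dimension} and \eqref{basic} we have $2\dim C_i\leq(1+4/n)w(C_i)$. Since $2\dim G\geq n^2-n$ and $2m\geq n-1$, we get
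$$\sum w(C_i)\geq\Big(1-\frac4n\Big)\big(3n^2-3n+c(n-1)\big)\geq3n^2-15n+c(n-5).$$
For $c\geq2\cdot10^4$ we may apply Proposition \ref{weights}. The remaining groups have bounded dimension. By Lemma \ref{crude} a total dimension of $2(\dim G)^2$ is enough for them, so it suffices to enlarge $c$.\qed

As in \cite{MP}, classes may be replaced by normal subsets.

\begin{corollary}\label{normal}There is an absolute constant $c'$ such that, in every simple algebraic group $G$, any non-empty constructible conjugation-invariant subsets $N_1,\ldots,N_s$ with $\sum\dim N_i\geq3\dim G+c'\,\rk G$ have product $G$.
\end{corollary}
\pf A subset $N_i$ of positive dimension contains a non-central class. So by Lemma \ref{crude} we may assume that $G$ is simply connected and classical, with natural module of dimension $n\geq10^4$. We may shrink $N_i$, keeping its dimension, so that $r$ is constant on it. Let $C_i\subset N_i$ be a class of maximal dimension. The elements of $N_i$ have determinant $1$ and at most $r(C_i)+1$ distinct eigenvalues, and only finitely many classes have a given characteristic polynomial. Hence $\dim N_i\leq\dim C_i+r(C_i)$. This gives $\dim N_i\leq(1+1/n)\dim C_i$ in type $A$, and $2\dim N_i\leq(1+6/n)w(C_i)$ in the other types. For $c'$ large enough the $C_i$ satisfy the hypothesis of Theorem \ref{typeA} or of Proposition \ref{weights}.\qed

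We conclude with the examples showing that the factor $3$ cannot be lowered.

\begin{theorem}\label{lower}Every simple algebraic group $G$ of classical type has classes with $\sum\dim C_i\geq3\dim G-7\,\rk G$ whose product does not contain $1$.
\end{theorem}
\pf It is enough to find, in each of the matrix groups below, classes whose product misses the centre, since this property is invariant under isogeny. In characteristic $2$ type $B$ follows from type $C$. We take $t$ copies of the class $C$ in the table, together with one regular semisimple class $D$, which has dimension $\dim G-\rk G$.

\begin{center}
\begin{tabular}{l|l|l|l|l}
$G$&$C$&$\dim C$&$t$&$t\dim C+\dim D$\\ \hline
$SL_{m+1}$&transvections&$2m$&$m$&$3\dim G-5m$\\
$SO_{2m+1}$&negatives of reflections&$2m$&$2m-1$&$3\dim G-5m$\\
$Sp_{2m}$&transvections&$2m$&$2m-1$&$3\dim G-5m$\\
$SO_{2m}$&${\rm diag}(\xi,\xi^{-1},1,\ldots,1)$&$4m-4$&$m-1$&$3\dim G-7m+4$
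\end{tabular}
\end{center}

\noindent Here $\xi^2\neq1$. By subadditivity of the rank, every element of $C^t$ has the eigenvalue $1$ in types $A$, $C$ and $D$, and has an eigenspace of dimension at least $2$ in type $B$. We choose $D$ with distinct eigenvalues and, in types $A$, $C$ and $D$, such that no eigenvalue is that of a central element. Then $C^t$ does not meet $zD^{-1}$ for any central $z$.\qed

\begin{remark}{\rm The first example can be realized in $SL_{m+1}(q)$ for all large $q$. Letting $q$ and then $m$ tend to infinity, we see that the exponents in \cite{RS} and \cite{MP} cannot be smaller than $3$. Our upper bound uses that $k$ is algebraically closed, and it does not determine the best exponent for finite groups.}
\end{remark}

\end{document}
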